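# Emptying the Strategic Pandora Box: Optimal Revenue in Dominant Strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

A conditional transaction mechanism chooses which pending conditions to read, and who receives the next write, when agents disagree about which conditions hold. Sompolinsky, Newman, Wang, and Parkes call this problem Strategic Pandora and measure revenue against their dynamic No-Betting Revenue (NBR) benchmark. Their guarantees require competition on every box, concern pure equilibria that are not known to exist, and vanish as the discount factor $\delta$ approaches one.

We show that, under known box values, the entire benchmark can be collected up to an arbitrarily small error by a mechanism that is truthful in expectation. Two agents suffice, no competition is needed, and every outcome the mechanism draws satisfies dynamic NBR. Under reported values we obtain a fraction independent of $\delta$. These mechanisms use side bets, and we prove that they must. When side bets are prohibited, the best truthful fraction of the bet-free optimum under known values is $\Theta(1/\log\frac{2}{\alpha(1-\delta)})$, where $\alpha$ measures probability competition.

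## 1 Introduction

On March 12, 2020, congestion on Ethereum kept most bidders out of MakerDAO's liquidation auctions, and about \$8 million of collateral was sold for bids of zero (Whiterabbit 2020). The design relied on rivals reacting to one another, and the rivals were missing when they were needed.

Conditional transaction engines are intended for such moments. Users deposit rules in advance. The engine reads their conditions one at a time and executes the first rule whose condition holds. Sompolinsky et al. (2026), henceforth SNWP, formalized the allocation problem within one invocation. We ask how much revenue the best mechanism for this problem can earn, and whether it needs deep competition or equilibrium reasoning to earn it.

### 1.1 Existing approaches

SNWP represent each rule by a Bernoulli box. Every read discounts the eventual write by $\delta$, and agents hold private, conflicting beliefs about the boxes. Conflicting beliefs can support unbounded revenue through bets. SNWP therefore compare revenue only among outcomes that satisfy dynamic NBR, which bounds revenue by a certificate of allocated value.

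Their reported-Weitzman mechanism (RW) treats known box values. Suppose each box has $K_0(\delta)$ agents whose beliefs are within a factor $\alpha$ of the highest. Then every suitably selected pure equilibrium earns an $\alpha(1-\delta)^2/2$ fraction of the benchmark. Their second-price variant (RWSP) treats reported values. It earns an $\Omega(\alpha\beta(1-\delta)^3)$ fraction at envy-free pure equilibria if, in addition, each second-highest value is within a factor $\beta$ of the highest.

SNWP leave the existence of these equilibria open. The guarantees also weaken as reads become cheaper. At $\delta=0.99$ and $\alpha=1$, the first is $0.005\%$ of the benchmark.

### 1.2 Our contributions

- **The whole benchmark is attainable under known values.** For every $n\ge2$ and $\varepsilon>0$, a truthful mechanism earns the dynamic NBR optimum minus $\varepsilon$ at every belief profile (Theorem 4). This is our main result. The error cannot be zero (Proposition 5). A polynomial-time mechanism earns a $(1-\varepsilon)(1-2/n)$ fraction (Theorem 3).

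- **Under reported values, only value competition is needed.** With bounded values, a truthful mechanism earns a $\frac{\beta}{16}(1-\frac4n)-\varepsilon$ fraction, for every $\delta$ and all beliefs (Theorem 6).

- **We determine the cost of prohibiting bets.** Without side bets, no mechanism guarantees more than a $1-\delta$ fraction of the dynamic NBR benchmark (Proposition 7). We therefore also consider the optimum over bet-free outcomes. Under known values, the best truthful fraction of it is $\Theta(1/\log\frac2{\alpha(1-\delta)})$ (Theorem 8).

## 2 Strategic Pandora and Dynamic NBR

### 2.1 Boxes, agents, and outcomes

We use the model of SNWP. There are $M$ boxes, $n\ge2$ risk-neutral agents, and a discount $0<\delta<1$. Put $d=1-\delta$. Agent $i$ believes that the boxes succeed independently, box $j$ with probability $p_i^j\in(0,1)$, and reports $q_i^j\in(0,1)$. Write $\underline p_j=\min_ip_i^j$ and $\overline p_j=\max_ip_i^j$.

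Under **known box values**, the write on box $j$ is worth a public amount $v_j>0$ to whoever receives it. Under **reported values**, it is worth $v_i^j\ge0$ to agent $i$, who reports $b_i^j$. The highest and second-highest values on box $j$ are $v_j^{\max}$ and $v_j^{(2)}$.

An **outcome** specifies an inspection order $\pi$, at most one writer for each box, up-front payments $t_i$ to the mechanism, and contingent transfers between agents. Inspection stops at the first success. The transfers attached to an inspection may depend on its result and must sum to zero. All amounts are present values. Agent $i$'s **gross payoff** $U_i$ is its discounted write value plus its net contingent receipts.

Under a belief $\theta$, put
$$
m^\pi_{\pi_t}(\theta)=\delta^{t-1}\theta^{\pi_t}\prod_{r<t}(1-\theta^{\pi_r}),
\qquad
W_\pi(\theta)=\sum_jm_j^\pi(\theta)v_j .
$$

### 2.2 The benchmark

An outcome satisfies dynamic NBR, or is **admissible**, if three conditions hold.

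1. Revenue $R=\sum_it_i$ is nonnegative. It does not depend on the contents of the boxes.
2. Each agent is individually rational under its own belief: $\mathbb E_{p_i}[U_i]\ge t_i$.
3. Revenue is at most the sum, over inspections, of the largest expected total payoff at that inspection under a product prior with marginals in $[\underline p_j,\overline p_j]$.

Transfers cancel in the third condition. If $y_j$ is the value of box $j$ to its writer, or zero when it has none, the condition reads
$$
R\le B_\pi(p,y):=\sum_t\delta^{t-1}\,\overline p_{\pi_t}y_{\pi_t}\prod_{r<t}(1-\underline p_{\pi_r}).
\tag{CERT}
$$
Put $B(p,y)=\max_\pi B_\pi(p,y)$. Omitting boxes from the order cannot raise this maximum.

The benchmarks $\operatorname{OPT}_{\mathrm{DNBR}}$ for known values and $\operatorname{OPT}_{\mathrm{RV\text{-}DNBR}}$ for reported values are the suprema of revenue over admissible pure-equilibrium outcomes of arbitrary mechanisms. Every admissible outcome arises in this way, from the mechanism that proposes it subject to unanimous consent. By (CERT),
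$$
\operatorname{OPT}_{\mathrm{DNBR}}\le B(p,v),
\qquad
\operatorname{OPT}_{\mathrm{RV\text{-}DNBR}}\le B(p,v^{\max}).
\tag{CAP}
$$

The bound $B$ is computed by an index rule. For $a\ge0$ and $s\in(0,1]^M$, put
$$
F_\pi(a,s)=\sum_ta_{\pi_t}\prod_{r<t}(1-s_{\pi_r}),\qquad F(a,s)=\max_\pi F_\pi(a,s).
$$
Then $B_\pi(p,y)=F_\pi(a,s)$ for $a_j=\overline p_jy_j$ and $s_j=d+\delta\underline p_j$. We call $a_j/s_j$ the **index** of box $j$.

**Lemma 1** (Certified index). *Mark each box $j$ independently with probability $s_j$, and let $\xi_j$ indicate the mark.*

*(a) $F_\pi(a,s)$ is the expected index of the first marked box, counted as zero if there is none. Hence $F(a,s)=\mathbb E\max_j\xi_ja_j/s_j$, and decreasing index order is optimal.*

*(b) If $\lambda\ge1$, $a'\ge a/\lambda$, and $s'\le\lambda s$, then $F(a',s')\ge F(a,s)/\lambda^2$.*

*(c) If $(a',s')$ is random and $\Pr[a'_j\ge a_j,\ s'_j=s_j]\ge\rho$ for every $j$, then $\mathbb EF(a',s')\ge\rho F(a,s)$.*

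Appendix A proves the lemma.

### 2.3 Truthful admissible mechanisms

A mechanism draws an outcome from a lottery determined by the reports. The draw precedes all payments and inspections.

The mechanism is **truthful** if reporting its type maximizes each agent's expected utility, whatever the others report. The expectation is over the draw and the agent's own belief. It is **strictly truthful** if that maximizer is unique, and **universally truthful** if it is a lottery over deterministic truthful mechanisms.

The mechanism is **admissible** if every outcome it can draw is admissible for the reported profile. Thus no condition of dynamic NBR is averaged over the draw, and a truthful agent has no reason to withdraw after seeing the draw.

## 3 The Wager and the Underwriter Mechanism

The amount $B(p,v)$ may exceed what any agent thinks the search is worth. This happens only when agents disagree, and agents who disagree each expect to gain from a wager. We use that gain to cover the shortfall.

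### 3.1 The wager

An order $\pi$ reveals $2M$ events: for each $t$, whether $\pi_t$ is the first success, and whether the first $t$ boxes all fail. Let $q_i(A)$ be the probability that report $q_i$ assigns to such an event $A$. Define the score
$$
\operatorname{sc}_\pi(q_i)=\sum_A\left(\frac2{q_i(A)}-\frac{\mathbf 1_A}{q_i(A)^2}\right).
$$
An agent with belief $p_i$ who reports $q_i$ lowers its expected score by
$$
\Delta_\pi(p_i,q_i)=\sum_A\Delta\bigl(p_i(A),q_i(A)\bigr),
\qquad
\Delta(x,y)=\frac{(x-y)^2}{xy^2}.
$$

Suppose every order $\pi$ is drawn with a positive probability $\mu_\pi$, which may depend on the reports. When $\pi$ is drawn, the **wager with stake $\Lambda$** pays agent $i$
$$
\frac{\Lambda}{\mu_\pi}\sum_{k\ne i}\bigl(\operatorname{sc}_\pi(q_i)-\operatorname{sc}_\pi(q_k)\bigr).
\tag{WAGER}
$$
These transfers sum to zero event by event. Measure disagreement by $\operatorname{dis}(q)=\max_j\ln(\overline q_j/\underline q_j)$.

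**Lemma 2** (Wager).

*(a) Whatever the others report, an agent with belief $p_i$ who reports $q_i$ loses at least $\Lambda\sum_j\Delta(p_i^j,q_i^j)$ in expected wager receipts. These receipts do not depend on its value report.*

*(b) Fix the reports and the drawn order, and put $\gamma_i=\bigl(\sum_{k\ne i}\Delta_\pi(q_i,q_k)\bigr)^{1/2}$. Under belief $q_i$, the wager is worth at least $\Lambda\gamma_i^2$ to agent $i$. Moreover, $\operatorname{dis}(q)\le4\gamma_i$.*

*(c) Under known values, put $V=\sum_jv_j$. For every $\kappa>0$,*
$$
(1-\kappa)B_\pi(q,v)-W_\pi(q_i)\le M^2V\gamma_i^2/\kappa .
$$

Appendix A proves the lemma.

### 3.2 The mechanism

> **Mechanism 1: Underwriter, known box values**
>
> **Input:** Public values $v_j$; reports $q_i^j$; a parameter $0<\kappa<1$.
>
> **Output:** An order, a writer, an up-front payment, and contingent transfers.
>
> 1. **Select.** Draw an underwriter $k$ uniformly from the agents.
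> 2. **Rank.** With probability $1-\kappa$, sort by decreasing index computed from $q_{-k}$, breaking ties by box label. Otherwise draw a uniformly random order.
> 3. **Charge.** Make $k$ the writer of every box and charge it $(1-\kappa)B_\pi(q_{-k},v)$ up front.
> 4. **Run.** Inspect in order. Settle the wager among all agents with stake $\Lambda=M^2V/\kappa$.

**A two-box instance.** Let $\delta=0.9$ and give both boxes value one. Two optimists assign each box probability $0.8$, and two pessimists assign each box probability $0.2$. Removing one agent leaves the belief ranges unchanged.

| | Optimist | Pessimist |
|---|---|---|
| Price before the factor $1-\kappa$ | $1.376$ | $1.376$ |
| Own value of the search | $0.944$ | $0.344$ |
| Gain from a unit-stake wager on the first box's success | $22.5$ | $5.625$ |

Either type accepts the role of underwriter. The mechanism collects almost $1.376$, although the search never produces more than one unit of value. Dynamic NBR admits this outcome because its certificate uses the pessimists' belief for reaching the second box and the optimists' belief for success.

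## 4 Revenue Guarantees in Dominant Strategies

### 4.1 Known box values

**Theorem 3** (Underwriter comparison). *For $0<\varepsilon<1$ and $\kappa=\varepsilon/2$, Mechanism 1 is strictly truthful, admissible, and computable in polynomial time. At every belief profile,*
$$
\mathbb E[\operatorname{Rev}]\ge(1-\varepsilon)\left(1-\frac2n\right)\operatorname{OPT}_{\mathrm{DNBR}}(p,v).
$$

Appendix B gives the proof. The loss $2/n$ comes from ignoring the underwriter's report, and with two agents the bound is empty. Our main result removes this loss.

**Theorem 4** (Full extraction). *Fix $n\ge2$, $M$, $\delta$, public values $v$, and $\varepsilon>0$. There is a strictly truthful admissible mechanism such that, at every belief profile,*
$$
\mathbb E[\operatorname{Rev}]\ge\operatorname{OPT}_{\mathrm{DNBR}}(p,v)-\varepsilon .
\tag{FULL}
$$
*Moreover, $\operatorname{OPT}_{\mathrm{DNBR}}(p,v)=B(p,v)$.*

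The order and the price must now respond to every report. Revenue must be riskless, so the agents themselves bear every consequence of that response. Raising the stake does not restore truthfulness: a small lie costs only a second-order amount in the wager, while it can move the price to first order.

We therefore divide the agents' total payoff exactly into shares, each of which is stationary in its owner's report at the truth. The main step is algebraic. Any polynomial payoff can be divided in this way after it is multiplied by a high enough power of the difference between two agents' reports on one box. Sums of such products approximate every continuous function that vanishes when all agents agree. When they do agree, one agent's report can price the search for another. The wager then handles all second-order terms.

Appendix C gives the proof. Only revenue is approximate. Truthfulness, transfer balance, and participation hold exactly. The same appendix shows that the approximation cannot be avoided.

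**Proposition 5** (No exact extraction). *With two agents and one box, no truthful admissible mechanism has expected revenue $\operatorname{OPT}_{\mathrm{DNBR}}$ at every profile.*

### 4.2 Reported values

Values cannot be scored against an observed event. A writer also cares about the order, so it may misreport beliefs and values together. The next mechanism uses randomly rounded beliefs to select an auction. Each auction is truthful once selected, and a correction transfer removes the first-order gain from influencing the selection.

> **Mechanism 2: Underwriter, reported values**
>
> **Input:** Reports $(q_i^j,b_i^j)$ with $b_i^j\in[0,1]$; parameters $0<\eta<1$ and $\Lambda$.
>
> **Output:** An order, writers, up-front payments, and contingent transfers.
>
> 1. **Select and round.** Draw an underwriter $k$ uniformly. Round $q_{-k}$ at random to a profile $g$ of powers of $e^\eta$.
> 2. **Audit.** With probability $\eta$, draw an order and an agent $i\ne k$ uniformly. With probability $b_i^j$, sell $i$ the first box $j$ at price $b_i^j/2$, due on success. Have $k$ pay the correction transfers, and skip step 3.
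> 3. **Sell.** If $\operatorname{dis}(g)\le3\eta$, run VCG among the agents other than $k$. Otherwise run the sample auction among them, and charge $k$ its reference certificate up front.
> 4. **Run.** Inspect in order. Every price due on success is paid to $k$. Settle the wager among all agents with stake $\Lambda$.

Appendix D defines the rounding, the sample auction, its reference certificate, and the correction transfers. It also proves the following theorem.

**Theorem 6** (Reported-values comparison). *Let $n\ge5$, let values lie in $[0,1]$, and let $\varepsilon>0$. For suitable $\eta$ and $\Lambda$, Mechanism 2 is truthful and admissible, and at every type profile*
$$
\mathbb E[\operatorname{Rev}]\ge\frac1{16}\left(1-\frac4n\right)B(p,v^{(2)})-\varepsilon B(p,v^{\max}).
$$
*In particular, if $v_j^{(2)}\ge\beta v_j^{\max}$ for every box, then*
$$
\mathbb E[\operatorname{Rev}]\ge\left(\frac\beta{16}\left(1-\frac4n\right)-\varepsilon\right)\operatorname{OPT}_{\mathrm{RV\text{-}DNBR}}.
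$$

The mechanism does not take $\beta$ as input. It needs neither probability competition nor envy-freeness.

### 4.3 Revenue without side bets

Return to known values. The **exposure** of an outcome is the maximum of $\sum_i\max\{-U_i,0\}$ over the contents of the boxes. An outcome is **bet-free** if its exposure is zero. Its contingent transfers then only divide the value that the write produces. Every RW outcome is bet-free.

Following SNWP, a profile satisfies $(\mathrm{PC}\text{-}K)$ with parameter $\alpha$ if each box $j$ has $K$ agents with $p_i^j\ge\alpha\overline p_j$.

**Proposition 7** (Bets are necessary). *Let all values equal one. There is a sequence of profiles, satisfying $(\mathrm{PC}\text{-}(n-1))$ with $\alpha=1$, along which $\operatorname{OPT}_{\mathrm{DNBR}}\to(1-\delta^M)/(1-\delta)$, while every admissible outcome with exposure $L$ has revenue at most $1+2L+o(1)$.*

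As $M$ grows, no bet-free mechanism guarantees more than a $1-\delta$ fraction, under any solution concept whose outcomes are admissible. A constant fraction requires exposure of order $1/(1-\delta)$. A designer who excludes bets should therefore use a smaller benchmark. Let $\operatorname{OPT}_{\mathrm{BF}}$ be the largest revenue of an admissible bet-free outcome.

**Theorem 8** (Bet-free comparison). *Let $0<\alpha\le1$ and $0<\delta<1$.*

*(a) There is a universally truthful, admissible, bet-free mechanism such that, at every profile satisfying $(\mathrm{PC}\text{-}2)$,*
$$
\mathbb E[\operatorname{Rev}]\ge\frac{\operatorname{OPT}_{\mathrm{BF}}}{8\ln\bigl(256/(\alpha d^3)\bigr)} .
$$

*(b) For every $K$ there are $n$, $M$, and $v$ such that every truthful, admissible, bet-free mechanism has, at some profile satisfying $(\mathrm{PC}\text{-}K)$,*
$$
\mathbb E[\operatorname{Rev}]\le\frac{20\operatorname{OPT}_{\mathrm{BF}}}{2+\ln\bigl(1/(\alpha d)\bigr)} .
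$$

Appendix E proves both results. It also shows that $\operatorname{OPT}_{\mathrm{BF}}\ge(1-\delta)\operatorname{OPT}_{\mathrm{DNBR}}$. The mechanism in part (a) is therefore within a logarithmic factor of the limit in Proposition 7.

### 4.4 Scope of the guarantees

Theorems 3, 4, and 6 use risk neutrality and unlimited liability, both of which the dynamic NBR framework allows. Their stakes can be exponentially large in $M$ and grow without bound as beliefs approach zero or one. These theorems establish what the benchmark permits. Theorem 8 is the relevant result for an engine with limited collateral.

The error in Theorem 4 is additive. It gives a ratio arbitrarily close to one wherever the benchmark is bounded away from zero, while Theorem 3 is multiplicative everywhere. Theorem 6 needs a known bound on values, and we do not claim that its constant is optimal. The mechanism of Theorem 8 takes $\alpha$ as input. Only Mechanism 1 is claimed to run in polynomial time. We do not treat deterministic mechanisms, collusion, or the existence of pure equilibria of RW.

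## 5 Related Work

**Pandora and cascade models.** The model, the dynamic NBR criterion, and the bound (CAP) are due to SNWP, who build on Gilboa, Samuelson, and Schmeidler (2014). SNWP note that their certificate can admit outcomes containing bets. Theorem 4 and Proposition 7 show that such outcomes can account for nearly all of the benchmark. Lemma 1(a) is a form of Weitzman's (1979) rule. The same ordering arises in cascade auctions (Aggarwal et al. 2008), and the expected-maximum formula parallels Kleinberg, Waggoner, and Weyl (2016).

**Surplus extraction and speculative trade.** Crémer and McLean (1988) and McAfee and Reny (1992) extract surplus through bets on other agents' types. Miller et al. (2007) use large scoring rules and balanced transfers to implement arbitrary decision rules in approximate Bayesian equilibrium with at least three agents. These constructions require a known distribution of types. Eliaz and Spiegler (2007) study Bayesian implementation of bets between agents with private priors. Theorem 4 uses no distribution of types and gives exact dominant strategies with two agents.

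**Wagering and decisions.** Balanced differences of proper scores come from Kilgour and Gerchak (2004) and Lambert et al. (2008). Dividing a score by the probability of the chosen action comes from Chen et al. (2014). Monroe and Waggoner (2024) combine the two ideas, and (WAGER) is their construction with a different score. Wuthrich, York, and Parkes (2023) study elicitation from agents who also care about the decision. To our knowledge, the exact division of payoffs in Lemma C.1 is new.

**Sinks, sampling, and fees.** Our underwriter is a sink agent in the tradition of Green and Laffont (1979); see Nath and Sandholm (2016). The audit uses a rare, strongly truthful branch, as in Nissim, Smorodinsky, and Tennenholtz (2012) and Fiat et al. (2012). The sample auction combines random sampling (Goldberg et al. 2006) with the median threshold of Samuel-Cahn (1984). Theorem 8(a) adapts the random-reserve VCG mechanism of Likhodedov and Sandholm (2005). Theorem 8(b) applies Myerson's (1981) payment identity to the equal-revenue distribution.

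# Appendices

## Appendix A: The Certified Index and the Wager

*Proof of Lemma 1.* (a) Box $\pi_t$ is the first marked box with probability $s_{\pi_t}\prod_{r<t}(1-s_{\pi_r})$. The first marked index is at most the largest marked index, with equality under decreasing order.

(b) By its definition, $F$ is nonincreasing in $s$. We may therefore replace $s'$ by $\max\{s,s'\}$. Couple the marks so that every box marked under $s$ is marked under $s'$. Each index falls by a factor of at most $\lambda^2$, and (a) applies.

(c) Take an optimal order for $(a,s)$ and move to the end every box for which the stated event fails. Each remaining box contributes at least its original term. Take expectations. $\square$

Let $x,y\in(0,1]$ and $r=x/y$. Then $\Delta(x,y)=(r-1)^2/x=(r-1)^2/(ry)$. The inequalities $\ln^2r\le(r-1)^2/r$ and $\ln r\ge1-1/r$ give
$$
\Delta(x,y)\ge\max\{(x-y)^2,\ (r-1)^2,\ \ln^2r,\ r-1-\ln r\}.
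\tag{A.1}
$$

*Proof of Lemma 2.* (a) The probabilities $\mu_\pi$ cancel in expectation, so expected receipts are
$$
\Lambda\sum_\pi\sum_{k\ne i}\mathbb E_{p_i}[\operatorname{sc}_\pi(q_i)-\operatorname{sc}_\pi(q_k)].
$$
The loss from misreporting is $\Lambda(n-1)\sum_\pi\Delta_\pi(p_i,q_i)$. An order beginning with box $j$ contributes at least $\Delta(p_i^j,q_i^j)$ to this sum.

(b) The wager is worth $\Lambda\gamma_i^2/\mu_\pi\ge\Lambda\gamma_i^2$. By (A.1), $|\ln(q_k(A)/q_i(A))|\le\gamma_i$ for every agent $k$ and scored event $A$. For $j=\pi_t$, each of $q_k^j$ and $1-q_k^j$ is the probability of a scored event divided by the probability that the first $t-1$ boxes fail. Hence
$$
\left|\ln\frac{q_k^j}{q_i^j}\right|\le2\gamma_i,
\qquad
\left|\ln\frac{1-q_k^j}{1-q_i^j}\right|\le2\gamma_i .
\tag{A.2}
$$
This gives $\operatorname{dis}(q)\le4\gamma_i$.

(c) Each term of $B_\pi=B_\pi(q,v)$ has at most $M$ probability factors. By (A.2), $W_\pi(q_i)\ge e^{-2M\gamma_i}B_\pi\ge(1-2M\gamma_i)B_\pi$. Now use $2M\gamma_i-\kappa\le M^2\gamma_i^2/\kappa$ and $B_\pi\le V$. $\square$

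## Appendix B: The Underwriter Mechanism

*Proof of Theorem 3.* Apart from the wager, an agent receives and pays nothing unless it is the underwriter. In that case the order lottery and the price ignore its report. Lemma 2(a) therefore gives strict truthfulness.

Revenue is nonnegative. It satisfies (CERT) because $B_\pi(q_{-k},v)\le B_\pi(q,v)$. By Lemma 2(b), the wager has nonnegative value to every agent. By Lemma 2(c), it covers the underwriter's shortfall. Every drawn outcome is thus admissible.

For each box, designate one agent attaining $\underline p_j$ and one attaining $\overline p_j$. With probability at least $1-2/n$, the underwriter is neither. Lemma 1(c) gives
$$
\mathbb E[\operatorname{Rev}]\ge(1-\kappa)^2\,\mathbb E_kB(p_{-k},v)\ge(1-\varepsilon)(1-2/n)B(p,v),
$$
and (CAP) gives the comparison.

Finally, let $\pi^{-k}$ be the index order for $q_{-k}$. Then $\mu_\pi=\kappa/M!+(1-\kappa)|\{k:\pi^{-k}=\pi\}|/n$. All transfers can be computed with $n$ sorts and rational arithmetic on numbers of polynomial length. $\square$

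## Appendix C: Full Extraction under Known Box Values

Put $Q=[0,1]^{nM}$. A **payoff polynomial** is a polynomial $X(q;\theta)$ that is affine in each coordinate of $\theta\in[0,1]^M$. It will represent an expected payoff under belief $\theta$ at reports $q$. Call it **$i$-stationary** if
$$
\nabla_{q_i}X(q;\theta)\big|_{\theta=q_i}=0\qquad\text{for all }q,
$$
where the gradient is taken before the substitution.

### C.1 Dividing a payoff between two agents

**Lemma C.1.** *Let $i\ne k$, let $j$ be a box, and let $P$ be a payoff polynomial of total degree at most $N$. For every $a\ge N+4$,*
$$
(q_i^j-q_k^j)^aP=X_i+X_k,
$$
*where $X_i$ is an $i$-stationary payoff polynomial, $X_k$ is a $k$-stationary payoff polynomial, and both are divisible by $(q_i^j-q_k^j)^2$.*

*Proof.* Write $x=q_i$, $y=q_k$, and $D=x-y$, with box indices as subscripts. Put $G=D_j^aP$. For polynomials $u(q)$ and $u'(q)$ to be chosen, define
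$$
T=u+\nabla_xu\cdot(\theta-x),\qquad
T'=u'+\nabla_yu'\cdot(\theta-y),\qquad
H=G-T-T'.
$$
We have $\nabla_xT=(\nabla_x^2u)(\theta-x)$, so $T$ is $i$-stationary. Likewise $T'$ is $k$-stationary. We choose $u$ and $u'$ so that
$$
H=0\quad\text{at }\theta=(y_j,x_{-j})\text{ and at }\theta=(x_j,y_{-j}).
\tag{C.1}
$$

Change variables from $(x,y)$ to $(D,y)$. The old derivatives $\partial_x$ and $\partial_y$ become $\partial_D$ and $\partial_y-\partial_D$. In the new variables put
$$
E_1=D_j\partial_{D_j},\qquad E_2=\sum_{l\ne j}D_l\partial_{D_l},\qquad
L_1=D_j\partial_{y_j},\qquad L_2=\sum_{l\ne j}D_l\partial_{y_l}.
$$
Condition (C.1) becomes
$$
\begin{aligned}
(1-E_1)u+(1-E_2+L_2)u'&=G(q;y_j,x_{-j}),\\
(1-E_2)u+(1-E_1+L_1)u'&=G(q;x_j,y_{-j}).
\end{aligned}
\tag{C.2}
$$

Let $\mathcal V$ be the finite-dimensional space of products of $D_j^a$ with polynomials in $q$ of degree at most $N$. Both right-hand sides lie in $\mathcal V$. The four operators preserve total degree and never lower the power of $D_j$, so they map $\mathcal V$ into itself.

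Consider a monomial of $\mathcal V$ in $D$, $y$, and the remaining agents' reports. It has some degree $r\ge N+4$ in $D_j$ and some total degree $s\le N$ in $D_{-j}$. Without $L_1$ and $L_2$, the system acts on the coefficients of this monomial in $(u,u')$ by the matrix
$$
\begin{pmatrix}1-r&1-s\\1-s&1-r\end{pmatrix},
$$
whose determinant is $(r-s)(r+s-2)>0$. The operators $L_1$ and $L_2$ strictly lower the degree in $y$. The system is therefore block triangular with invertible diagonal blocks, and it has a solution $u,u'\in\mathcal V$.

Now $T$, $T'$, and $H$ are divisible by $D_j^{a-1}$. Define
$$
X_i=T+\frac{x_j-\theta_j}{D_j}\,H\big|_{\theta_j=y_j},
\qquad
X_k=T'+\frac{\theta_j-y_j}{D_j}\,H\big|_{\theta_j=x_j}.
$$
These are payoff polynomials divisible by $D_j^{a-2}$. Their sum is $G$, because $H$ is affine in $\theta_j$.

The second term of $X_i$ has the form $(x_j-\theta_j)h(q;\theta_{-j})$. At $\theta=x$, its derivative in $x_l$ is zero for $l\ne j$. Its derivative in $x_j$ is $h(q;x_{-j})$, which vanishes by (C.1). Thus $X_i$ is $i$-stationary. The second half of (C.1) shows in the same way that $X_k$ is $k$-stationary. $\square$

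### C.2 A dense family

Let $\mathcal D_r$ be the linear span of the polynomials $(q_1^j-q_k^j)^aP(q)$ with $k\ne1$ and $a\ge\deg P+r$. The **diagonal** of $Q$ consists of the profiles at which all agents agree.

**Lemma C.2.** *For every $r$, each continuous function on $Q$ that vanishes on the diagonal is a uniform limit of elements of $\mathcal D_r$.*

*Proof.* Let $f$ be such a function, and put $\Sigma=\sum_{k,j}(q_1^j-q_k^j)^2$. By compactness, $\Sigma f/(\Sigma+\eta)\to f$ uniformly as $\eta\downarrow0$. The Weierstrass theorem approximates $f/(\Sigma+\eta)$ by a polynomial $P$.

It remains to approximate each term $t^2P$, where $t=q_1^j-q_k^j\in[-1,1]$. Fix $a\ge\deg P+r$. The polynomial $t^2\bigl(1-(1-t^2)^N\bigr)^a$ is divisible by $t^a$, so its product with $P$ lies in $\mathcal D_r$. It converges uniformly to $t^2$ as $N\to\infty$. $\square$

Let $\mathcal E$ be the linear space of sums $P(q_1)+\nu(q)$, where $P$ is a polynomial and $\nu\in\mathcal D_{M+4}$. For any continuous $f$, the function $f(q)-f(q_1,\ldots,q_1)$ vanishes on the diagonal. Hence $\mathcal E$ is dense in the continuous functions on $Q$.

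### C.3 The order lottery and the revenue

Assume without loss of generality that $\varepsilon\le V=\sum_jv_j$. Abbreviate $B_\pi(q)=B_\pi(q,v)$, which is continuous on $Q$.

The lottery with probabilities proportional to $e^{\lambda B_\pi(q)}$ is continuous and strictly positive. The mean of $B_\pi$ under this lottery converges uniformly to $B$ as $\lambda\to\infty$. Fix a large $\lambda$, approximate all but one of the probabilities by elements of $\mathcal E$, and define the last by subtraction from one. This gives $\mu_\pi\in\mathcal E$ such that, throughout $Q$,
$$
\mu_\pi>0,\qquad\sum_\pi\mu_\pi=1,\qquad
B_\mu:=\sum_\pi\mu_\pi B_\pi\ge B-\varepsilon/2 .
$$

Put $\kappa=\varepsilon/(4V)$ and $f=\max\{B_\mu-\varepsilon/2,0\}$. We claim that some $R\in\mathcal E$ satisfies
$$
f\le R\le(1-\kappa)B_\mu\qquad\text{on }Q.
\tag{C.3}
$$
Both bounds vanish at the origin, so we approximate with a weight. Put
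$$
\sigma=\sum_jq_1^j,\qquad\psi=\sigma+\sum_{k\ne1}\sum_j(q_1^j-q_k^j)^{2M+4}.
$$
The weight $\psi$ lies in $\mathcal E$ and is positive away from the origin. It is at most a constant times $\sum_{i,j}q_i^j$. Each box comes first in some order and every $\mu_\pi$ is bounded away from zero, so $B_\mu$ is at least a positive constant times that sum. Choose $c>0$ with $2c\psi\le\kappa B_\mu$.

Let $f_0(q_1)=f(q_1,\ldots,q_1)$. Since $f$ vanishes near the origin, $f_0/\sigma$ and $(f-f_0)/\psi$ extend continuously by zero. The second vanishes on the diagonal. Choose a polynomial $P(q_1)$ within $c/2$ of the first and $\nu\in\mathcal D_{3M+8}$ within $c/2$ of the second. Set
$$
R=\sigma P+\psi\nu+c\psi .
$$
Since $\deg\psi=2M+4$, we have $R\in\mathcal E$. Also $|R-f-c\psi|\le c\psi$, so $f\le R\le f+\kappa B_\mu$. Finally, $B_\mu\le V$ gives $f\le(1-2\kappa)B_\mu$. This proves (C.3).

### C.4 The mechanism

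*Proof of Theorem 4.* The agents' total expected payoff is to be $\sum_\pi\mu_\pi(q)W_\pi(\theta)-R(q)$. Expand each $\mu_\pi$ and $R$ according to the definition of $\mathcal E$.

The terms that involve only $q_1$ and $\theta$ are $2$-stationary, and we assign them to agent 2. Since $W_\pi$ has degree at most $M$, every other term satisfies the hypothesis of Lemma C.1 for a pair $(1,k)$. We obtain
$$
\sum_\pi\mu_\pi(q)W_\pi(\theta)-R(q)=\sum_iX_i(q;\theta),
\tag{C.4}
$$
where each $X_i$ is $i$-stationary. For $i\ne2$, write
$$
X_i(q;\theta)=\sum_{J\subseteq\{1,\ldots,M\}}c_{i,J}(q)\prod_{j\in J}(1-\theta^j).
$$
Below, $C$ denotes constants independent of the reports and of $\Lambda$. The divisibility in Lemma C.1 gives
$$
|c_{i,J}(q)|\le C\max_{k,j}(q_1^j-q_k^j)^2\le C\operatorname{dis}(q)^2 .
\tag{C.5}
$$

For each set $J$, fix an order $\pi(J)$ that begins with the boxes of $J$. The mechanism is as follows.

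1. Draw $\pi$ with probability $\mu_\pi(q)$.
2. Make agent 2 the writer of every box, and charge it $R(q)B_\pi(q)/B_\mu(q)$ up front.
3. For each $i\ne2$ and each $J$ with $\pi(J)=\pi$, have agent 2 pay agent $i$ the amount $c_{i,J}(q)/\mu_\pi(q)$ if all boxes of $J$ fail. For empty $J$ the transfer is unconditional.
4. Settle the wager with stake $\Lambda$.

**Truthfulness.** Apart from the wager, agent $i$'s expected utility under belief $p_i$ is $X_i(q;p_i)$. This holds by construction for $i\ne2$ and by (C.4) for agent 2. As a function of $q_i$, it has zero gradient at $p_i$, and its second derivatives are uniformly bounded. A misreport therefore gains at most $C\|q_i-p_i\|^2$. By Lemma 2(a) and (A.1), it loses at least $\Lambda\|q_i-p_i\|^2$ in the wager. The mechanism is strictly truthful for large $\Lambda$.

**Admissibility.** Fix a drawn order. By (C.3), revenue lies in $[0,(1-\kappa)B_\pi(q)]$, so (CERT) holds. All transfers balance and depend on observed events. By (C.5), Lemma 2(b), and the lower bound on $\mu_\pi$, step 3 costs any agent $i$, including agent 2, at most $C\gamma_i^2$. By Lemma 2(c), agent 2's shortfall in step 2 is at most $C\gamma_2^2$. For large $\Lambda$ the wager covers both.

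**Revenue.** Expected revenue is $R(p)\ge f(p)\ge B(p,v)-\varepsilon$. With (CAP), this proves (FULL). Some drawn outcome has revenue at least the mean, and $\varepsilon$ is arbitrary. Hence $\operatorname{OPT}_{\mathrm{DNBR}}=B(p,v)$. $\square$

### C.5 The error cannot be zero

*Proof of Proposition 5.* Normalize the value to one, and suppose that expected revenue is always $\max\{p_1,p_2\}$. By (CERT), the box then has a writer almost surely. At fixed reports, each agent's expected payoff is affine in the success probability, and the two slopes sum to one. Call them $x(p_1,p_2)$ and $1-x(p_1,p_2)$. If $u_1$ and $u_2$ are the truthful utilities, then
$$
\max\{p_1,p_2\}=p_2+(p_1-p_2)x-u_1-u_2 .
\tag{C.6}
$$
Truthfulness makes $u_1$ convex in $p_1$ with subgradient $x$, and $u_2$ convex in $p_2$ with subgradient $1-x$. Thus, for $a<b$, we have $x(b,a)\ge x(a,a)\ge x(a,b)$. Put $e(a,b)=x(b,a)-x(a,b)\ge0$.

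Add (C.6) at $(b,a)$ and $(a,b)$, and subtract it at $(a,a)$ and $(b,b)$. Integrating the subgradients gives
$$
e(a,b)=1+\frac1{b-a}\int_a^b\bigl(e(a,t)+e(t,b)\bigr)\,dt .
$$
Therefore $\inf e\ge1+2\inf e$. This is impossible, because the infimum is finite and nonnegative. $\square$

## Appendix D: Reported Values

This appendix proves Theorem 6. Condition on the underwriter $k$, and let $N'$ be the set of other agents. Constants $C$ depend only on $n$, $M$, and $\eta$.

### D.1 Rounding and the two auctions

Fix a smooth function $\rho\ge0$ that vanishes outside $(-1,1)$ and whose integer translates sum to one. Independently for each $i\in N'$ and each box $j$, draw an integer $z$ with probability $\rho(\eta^{-1}\ln q_i^j-z)$, and set $g_i^j=e^{\eta z}$. Then $|\ln g_i^j-\ln q_i^j|<\eta$. Consequently, VCG is run only if $\operatorname{dis}(q_{-k})\le5\eta$, and the sample auction is run only if $\operatorname{dis}(q_{-k})\ge\eta$.

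**VCG.** Choose the order and writers $w(j)\in N'$ to maximize $\sum_jm_j^\pi(q_{w(j)})b_{w(j)}^j$. Collect the Clarke payments up front.

**The sample auction.** Define
$$
h_j=e^{-\eta}\max_ig_i^j,\qquad s_j=d+\delta\min\{1,e^\eta\min_ig_i^j\}.
$$
Write $hy$ for the coordinatewise product. For every value vector $y$, the rounding bounds and Lemma 1(b) give
$$
F_\pi(hy,s)\le B_\pi(q,y),\qquad F(hy,s)\ge e^{-4\eta}B(q_{-k},y).
\tag{D.1}
$$

Place each agent of $N'$ in $S$ or $T$ by a fair coin. For $A\in\{S,T\}$, let $b_j^A$ be the highest bid in $A$ on box $j$, or zero if $A$ is empty. With the marks $\xi_j$ of Lemma 1, put
$$
z_j^A=h_jb_j^A/s_j,\qquad Y_A=\max_j\xi_jz_j^A,\qquad
\tau_A=\max\{t:\Pr[Y_A\ge t]\ge1/2\}.
$$
Run one of the following sales, each with probability $1/2$. All prices are due on success.

- *Fixed order.* Sort the boxes by decreasing $z_j^S$. Sell each write by a second-price auction among $T$.
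- *Serial sale.* Price box $j$ at $r_j=\tau_Ss_j/h_j$. Visit the agents of $T$ in a fixed order. Agent $i$ buys every unsold box with $b_i^j\ge r_j$. These boxes are appended to the inspection order by decreasing $q_i^j(b_i^j-r_j)/(d+\delta q_i^j)$. Boxes that remain unsold come last.

The **reference certificate** charged to $k$ is $F_\pi(hy,s)$, where $y$ lists the writers' bids.

For fixed $g$ and fixed coins, each auction is truthful in the whole type. This is standard for VCG. In the sample auction, agents in $S$ receive nothing, and agents in $T$ cannot affect the fixed order. In the serial sale, an agent cannot affect the prices or the earlier blocks. Within its own block, deleting a box of negative net value cannot hurt it, and neither can appending a box of nonnegative net value. Lemma 1(a) shows that the stated order is then its best one.

In every such outcome, the utility of a truthful agent in $N'$ lies in $[0,1]$.

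### D.2 The correction and truthfulness

Fix $i\in N'$ and the other reports. In this subsection, $(p,v)$ is agent $i$'s type and $(q,b)$ is its report. Let $u_g(p,v)$ be its expected truthful utility in the auction selected by $g$. Let $\phi_g(\ln q)$ be the probability of $g$. Define
$$
c_i=\sum_gu_g(q,b)\,\nabla\phi_g(\ln q)\in\mathbb R^M.
$$
In an audit whose first box is $j$, the underwriter pays each $i\in N'$ the **correction**
$$
\frac{(1-\eta)M}{\eta}\,c_i^j\left(\frac{\mathbf 1[j\text{ succeeds}]}{q^j}-1\right).
$$

At each point, at most $2^{nM}$ of the functions $\phi_g$ have a nonzero derivative. Hence $\sum_g\|\nabla\phi_g\|\le C$, $\sum_g\|\nabla^2\phi_g\|\le C$, and $\|c_i\|\le C$.

Moreover, $c_i=0$ on the open set where the reports of $N'$ have disagreement below $\eta$. On that set only VCG can be selected, so the relevant $u_g$ coincide, and the gradients sum to zero.

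Put $\lambda^j=\ln(p^j/q^j)$, $\zeta^j=p^j/q^j-1$, and $\Gamma=\sum_j\Delta(p^j,q^j)$. By (A.1), each of $\|\lambda\|^2$, $\|\zeta\|^2$, $\|\zeta-\lambda\|_1$, and $\|p-q\|^2$ is at most $\Gamma$.

The expected correction is $(1-\eta)c_i\cdot\zeta$, which vanishes under truthful reporting. Each auction is truthful for fixed $g$. The gain from misreporting in step 3 and the correction together is therefore at most $1-\eta$ times
$$
\begin{aligned}
&\sum_gu_g(p,v)\bigl[\phi_g(\ln q)+\nabla\phi_g(\ln q)\cdot\lambda-\phi_g(\ln p)\bigr]\\
&\quad+\sum_gu_g(p,v)\,\nabla\phi_g(\ln q)\cdot(\zeta-\lambda)\\
&\quad+\sum_g\bigl(u_g(q,b)-u_g(p,v)\bigr)\nabla\phi_g(\ln q)\cdot\zeta .
\end{aligned}
\tag{D.2}
$$
The first line is at most $C\Gamma$ by Taylor's formula with integral remainder. The second is also at most $C\Gamma$.

For the third line, note that $u_g$ is a maximum over reports. For each fixed report, the gross payoff lies in $[-1,1]$, and the coefficient of $v^j$ in expected utility lies in $[0,p^j]$. Hence
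$$
|u_g(q,b)-u_g(p,v)|\le2\|p-q\|_1+\sum_jp^j|b^j-v^j| .
$$
It follows that (D.2) is at most $C\Gamma+C\sqrt\Gamma\sum_jp^j|b^j-v^j|$.

An audit of agent $i$ on box $j$ gives it utility $p^jb^j(v^j-b^j/2)$. The misreport thus loses
$$
\frac{\eta}{2(n-1)M}\sum_jp^j(b^j-v^j)^2
$$
in audit sales. Completing the square in each $|b^j-v^j|$ bounds the total gain outside the wager by $C\Gamma$.

When agent $i$ is itself the underwriter, its payoff outside the wager ignores its report. The wager loss is at least $\Lambda\Gamma$ by Lemma 2(a). The mechanism is therefore truthful for large $\Lambda$.

### D.3 Admissibility

Revenue is zero in an audit. In VCG it lies between zero and the writers' total own-belief value, which is at most the bound in (CERT). In the sample auction, (CERT) follows from (D.1).

Each agent in $N'$ has nonnegative utility from the sale and the wager, and its correction has zero mean under its own belief.

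Now consider the underwriter. If $\operatorname{dis}(q_{-k})<\eta$, it pays nothing outside the wager. Otherwise Lemma 2(b) gives $\gamma_k\ge\eta/4$. Its up-front payment is at most $M$. In an audit with first box $j$, it expects the corrections to cost at most $C\sum_i|q_k^j/q_i^j-1|\le C\gamma_k$, by (A.1). Its loss is thus at most $C(1+\gamma_k)\le C'\gamma_k^2$, which the wager covers for large $\Lambda$.

### D.4 Revenue

Assume truthful reports. Let $y^{(2)}$ be the vector of second-highest values within $N'$, and put $B_k=B(p_{-k},y^{(2)})$.

**The sample auction.** Fix $g$, $S$, and $T$. Put
$$
Z=\sum_{j:\,z_j^S>\tau_S}s_jz_j^T,\qquad
F_{\min}=\mathbb E\max_j\xi_j\min\{z_j^S,z_j^T\}\le\tau_S+Z .
$$
We have $\prod_{j:z_j^S>\tau_S}(1-s_j)=\Pr[Y_S\le\tau_S]\ge1/2$. These boxes come first in the fixed-order sale, so that sale has reference certificate at least $Z/2$.

Suppose $0<\tau_S\le\tau_T$. The serial sale sells exactly the boxes with $z_j^T\ge\tau_S$ and places them first. Each has index at least $\tau_S$ at its writer's value. By Lemma 1(a), the reference certificate is at least $\tau_S\Pr[Y_T\ge\tau_S]\ge\tau_S/2$. This bound also holds when $\tau_S=0$.

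The average of the two sales is therefore at least $F_{\min}/4$ whenever $\tau_S\le\tau_T$. Exchanging $S$ and $T$ preserves $F_{\min}$, so expected revenue is at least $\mathbb E[F_{\min}]/8$. The top two bidders on each box are separated with probability $1/2$. Lemma 1(c) and (D.1) give expected revenue at least
$$
F(hy^{(2)},s)/16\ge e^{-4\eta}B_k/16 .
\tag{D.3}
$$

**VCG.** In this paragraph, take the belief ranges over $N'$, and mark box $j$ with probability $d+\delta\underline p_j$. Put
$$
Y_i=\max_j\frac{\xi_j\,\overline p_jv_i^j}{d+\delta\underline p_j},\qquad
\operatorname{SW}(A)=\max_\pi\sum_j\max_{i\in A}m_j^\pi(p_i)v_i^j\quad(A\subseteq N').
$$
Bound each belief by the ends of its range. Since $\operatorname{dis}(p_{-k})\le5\eta$, Lemma 1(a,b) gives
$$
e^{-10\eta}\,\mathbb E\max_{i\in A}Y_i\le\operatorname{SW}(A)\le\mathbb E\max_{i\in A}Y_i .
$$
VCG revenue is $\sum_{i\in N'}\operatorname{SW}(N'\setminus i)-(n-2)\operatorname{SW}(N')$. The corresponding expression
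$$
\sum_{i\in N'}\max_{l\in N'\setminus i}Y_l-(n-2)\max_{l\in N'}Y_l
$$
equals the second-largest $Y_i$. This is at least $\max_j\xi_j\overline p_jy_j^{(2)}/(d+\delta\underline p_j)$. Hence revenue is at least
$$
B_k-10n\eta\,B(p,v^{\max}).
\tag{D.4}
$$

**Averaging.** On each box, at most four designated agents determine $\underline p_j$, $\overline p_j$, and $v_j^{(2)}$ in the full profile. Lemma 1(c) gives $\mathbb E_kB_k\ge(1-4/n)B(p,v^{(2)})$. By (D.3) and (D.4),
$$
\mathbb E[\operatorname{Rev}]\ge\frac{(1-\eta)e^{-4\eta}}{16}\left(1-\frac4n\right)B(p,v^{(2)})-10n\eta\,B(p,v^{\max}).
$$
Choose $\eta$ small, and then $\Lambda$ large. This proves the first inequality of Theorem 6. The second follows from $B(p,v^{(2)})\ge\beta B(p,v^{\max})$, (CAP), and the nonnegativity of revenue. $\square$

## Appendix E: Revenue without Side Bets

### E.1 The exposure bound

*Proof of Proposition 7.* Let $n-1$ optimists assign every box probability $1-\kappa$, and let one pessimist assign every box probability $\kappa$. By Theorem 4, $\operatorname{OPT}_{\mathrm{DNBR}}=B\to(1-\delta^M)/(1-\delta)$ as $\kappa\downarrow0$.

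With exposure $L$, the total gross payoff of any group is at most the realized value plus $L$. Individual rationality bounds the optimists' total payment by $1+L$ and the pessimist's payment by $M\kappa+L$. $\square$

### E.2 A bet-free mechanism

In a bet-free outcome, gross payoffs are nonnegative and sum to the realized value. Individual rationality therefore bounds revenue by the right-hand side of
$$
\operatorname{OPT}_{\mathrm{BF}}=\max_\pi\sum_jv_j\max_im_j^\pi(p_i).
\tag{E.1}
$$
Equality is attained by giving each box to a maximizing agent and charging that agent its expected value.

Put $A^*=\max_j\overline p_jv_j$. The term in position $t$ of either (E.1) or $B$ is at most $\delta^{t-1}A^*$. Hence
$$
d\operatorname{OPT}_{\mathrm{DNBR}}\le A^*\le\operatorname{OPT}_{\mathrm{BF}}\le A^*/d .
\tag{E.2}
$$

*Proof of Theorem 8(a).* Place each agent in $S$ or $T$ by a fair coin. If $S$ is empty, allocate nothing. Otherwise put
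$$
A=\max_{i\in S,\,j}q_i^jv_j,\qquad\tau_0=\frac{d^2A}{256},\qquad\tau_1=\frac{A}{\alpha d}.
$$
Draw a fee $\tau\in[\tau_0,\tau_1]$ with $\ln\tau$ uniform. Choose an order and writers from $T$ to maximize the writers' total own-belief value minus $\tau$ times the number of distinct writers. Boxes may be left without a writer. Call the maximum $\Phi(\tau)$. Each writer pays, up front, $\tau$ plus its Clarke payment for the fee-adjusted valuations.

For fixed coins this is VCG, so it is truthful and individually rational. Unassigning one agent's boxes leaves the others' values unchanged, so the Clarke payments are nonnegative. There are no contingent transfers, and revenue is at most the writers' total own-belief value. Every outcome is therefore bet-free and admissible.

The function $\Phi$ is piecewise linear, and $-\Phi'(\tau)$ is the number of writers for almost every $\tau$. Given the partition, expected fee revenue is
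$$
\frac{\Phi(\tau_0)-\Phi(\tau_1)}{\ln(\tau_1/\tau_0)}.
\tag{E.3}
$$

Take two agents supplied by $(\mathrm{PC}\text{-}2)$ on a box attaining $A^*$. Let $\mathcal G$ be the event that at least one of them lies in $S$. On $\mathcal G$ we have $\alpha A^*\le A\le A^*$, so $\Phi(\tau_1)=0$ by (E.2).

Fix an optimum in (E.1), and let $x_t$ and $i_t$ be its term and its agent in position $t$. Keep this order, and assign only the boxes with $i_t\in T$ and $x_t>\tau_0$. This gives
$$
\Phi(\tau_0)\ge\sum_{t:\,i_t\in T}x_t-\sum_t\min\{\tau_0,\delta^{t-1}A^*\}.
$$
The last sum is at most
$$
\frac{\sqrt{\tau_0A^*}}{1-\sqrt\delta}\le\frac{2\sqrt{\tau_0A^*}}d\le\frac{A^*}8\le\frac{\operatorname{OPT}_{\mathrm{BF}}}8 .
$$
Every agent $i$ satisfies $\Pr[\mathcal G,\ i\in T]\ge1/4$. Hence $\mathbb E[\mathbf 1_{\mathcal G}\Phi(\tau_0)]\ge\operatorname{OPT}_{\mathrm{BF}}/8$. Substitute this in (E.3), with $\tau_1/\tau_0=256/(\alpha d^3)$. $\square$

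### E.3 The matching impossibility

*Proof of Theorem 8(b).* Take $M=\lceil1/d\rceil$ boxes of value one, and put $x_0=\frac12\min\{\alpha,1/M\}$. There are $K$ generalists, who assign probability $\alpha/2$ to every box. Each box $j$ also has a specialist, who assigns probability $x_j$ to that box and a small probability $\kappa$ to every other box. Draw the $x_j$ independently from $[x_0,1/2]$, with $\Pr[x_j\ge t]=x_0/t$ on that interval. Every resulting profile satisfies $(\mathrm{PC}\text{-}K)$.

Gross payoffs are nonnegative and sum to the realized value. By individual rationality, the generalists together pay at most $\min\{1,M\alpha/2\}\le2Mx_0$.

Fix a specialist and the other agents' types. When it reports $x$, let $g_1(x)$ and $g_0(x)$ be its expected gross payoffs conditional on the success and the failure of its own box. Then $a(x):=g_1(x)-g_0(x)\le1$ and $g_0(x)\le M\kappa$. Truthfulness gives utility $u(x)=u(x_0)+\int_{x_0}^xa$, with $u(x_0)\ge0$. The expected payment at type $x$ is $g_0(x)+xa(x)-u(x)$. Its mean over $x$ is at most
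$$
M\kappa+\int_{x_0}^{1/2}xa(x)\frac{x_0}{x^2}\,dx+x_0a(1/2)-\int_{x_0}^{1/2}a(x)\frac{x_0}x\,dx\le M\kappa+x_0 .
$$
Mean revenue is therefore at most $3Mx_0+M^2\kappa$.

For the benchmark, give each box to its specialist in a fixed order. We have $\sum_{t\le M}\delta^{t-1}\ge(1-e^{-1})M/2$ and
$$
\mathbb E[x_j]=x_0\left(1+\ln\frac1{2x_0}\right)\ge x_0\left(1+\frac12\ln\frac1{\alpha d}\right).
$$
Consequently
$$
\mathbb E[\operatorname{OPT}_{\mathrm{BF}}]\ge(1-\kappa)^M\,\frac{1-e^{-1}}4\,Mx_0\left(2+\ln\frac1{\alpha d}\right).
$$
Since $12/(1-e^{-1})<20$, the ratio of the two means is below $20/(2+\ln(1/(\alpha d)))$ for small $\kappa$. Some profile in the support satisfies the same bound. $\square$
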